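\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Vertex operator algebras generated by Ising vectors\\ are not determined by their Griess algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pairs of non-isomorphic unitary vertex operator algebras of OZ-type which are generated by Ising vectors and have isomorphic Griess algebras.
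The two members of a pair can be made to agree up to any prescribed weight, and no third unitary vertex operator algebra is generated by their Griess algebra.
The last assertion rests on a uniqueness theorem for vertex operator algebras generated by Jordan algebras of rank at least three.
\end{abstract}

\section{Introduction}

An \emph{Ising vector} of a vertex operator algebra (VOA) is a vector of weight two which generates the simple Virasoro VOA $L(1/2,0)$.
Much of what is known about VOAs generated by Ising vectors, including the 3-transposition theorem of Miyamoto \cite{Mi} and the 6-transposition theorem of Sakuma \cite{Sa}, is obtained by calculation in the finite dimensional Griess algebra.
It is therefore a basic problem whether a simple VOA of OZ-type generated by Ising vectors can be recovered from its Griess algebra.

The answers known to us are all affirmative.
Jiang, Lam and Yamauchi proved the uniqueness when the Ising vectors are of $\sigma$-type \cite{JLY1} and later classified these VOAs \cite{JLY2}.
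Without the $\sigma$-type condition, uniqueness is known for VOAs generated by two Ising vectors \cite{SY,DJY,JZ} and, under additional hypotheses, for the moonshine VOA \cite{DGL}.
Related uniqueness theorems for other Virasoro vectors are proved in \cite{F,GZ}.
The general case has remained open.
In this paper we show that the answer is negative, even for rational VOAs with compact real forms.

Here is a precise account of the results.
To every 3-edge-connected cubic graph with $k\geq 6$ vertices we attach two VOAs $W^+$ and $W^-$ of OZ-type.
They are rational and $C_2$-cofinite, have compact real forms, and are generated by Ising vectors.
We prove in Theorem \ref{thm:main} that their Griess algebras are isomorphic, while their subspaces of weight $3k/2$ have different dimensions.
For $k=6$ the central charge is $76/5$ and the Griess algebra has dimension 96.
If the graph is a large expander, then $W^+$ and $W^-$ agree up to any weight given in advance.
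Thus the problem cannot be repaired by replacing the Griess algebra with a fixed number of homogeneous subspaces.
We also prove that $W^+$ and $W^-$ are the only VOAs with compact real forms generated by this Griess algebra.

The method comes from \cite{JLY1}.
There the invariant form is computed on a spanning set of words by \emph{universal expressions}, which involve only the Griess algebra, and two VOAs are identified by non-degeneracy.
We replace the singular vectors of $L(1/2,0)$ used in \cite{JLY1} by a null vector of weight three attached to three orthogonal Virasoro vectors.
This shows that a simple Jordan subalgebra of rank at least three of a real Griess algebra determines the VOA it generates (Theorem \ref{thm:jordan}).
Such VOAs were constructed in \cite{L,AM}.
As a by-product, the Albert algebra never occurs in a real Griess algebra (Proposition \ref{prop:albert}).
The treatment of commutators follows the pattern familiar from Lie algebras graded by root systems \cite{BM}, and there is an analogy with the bilocal fields of \cite{BNRT}.
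For the lattice orbifolds $V_N^+$, the uniqueness theorem leaves only certain signs undetermined (Theorem \ref{thm:lattice}).
These signs do not affect the isomorphism class of $V_N^+$.
Our examples are obtained by adjoining further Ising vectors, after which the product of the signs along a long relation of $N$ becomes an invariant.

Section 2 deals with Jordan subalgebras and Section 3 with $V_N^+$.
In Section 4 we construct $W^\pm$ and prove the main theorem.

\paragraph{Notation and terminology.}
VOAs are defined over $\C$.
A VOA $V=\oplus_{n\geq 0}V_n$ is \emph{of OZ-type} if $V_0=\C\vac$ and $V_1=0$.
It then has a unique invariant bilinear form with $(\vac|\vac)=1$, and $(a_{(n)}u|v)=(u|a_{(2-n)}v)$ for $a\in V_2$.
The \emph{Griess algebra} is $V_2$ with the product $ab=a_{(1)}b$ and this form.
Homomorphisms of Griess algebras are required to preserve the forms.
We call $V$ \emph{unitary} if it is given a real form $V_\R$ which is compact, that is, on which the form is positive definite.
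Such a VOA is simple, and $B(V)=V_2\cap V_\R$ is its \emph{real Griess algebra}.
We write $\la S\ra$ for the vertex subalgebra generated by $S$.
A \emph{Virasoro vector} is an element $e\in V_2$ with $ee=2e$, and $L^e(n)=e_{(n+1)}$.
The conformal vector is denoted by $\omega$.

We use two results of Dong and Mason.
If a finite abelian group acts on a simple VOA, then each non-zero eigenspace is an irreducible module over the fixed point subalgebra \cite{DM1}.
The structure of a simple current extension is determined up to isomorphism by its underlying module \cite{DM2}.
We also recall that in a simple VOA, $Y(u,z)v\neq 0$ whenever $u$ and $v$ are non-zero.

\section{Jordan subalgebras of a Griess algebra}

In this section $V$ is a unitary VOA of OZ-type.
We begin with the formula behind the Norton inequality (cf.~\cite{Mi}).

\begin{lem}\label{lem:gram}
For $a,b,c,d\in V_2$ we have
\begin{equation}\label{eq:gram}
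 (a_{(0)}b\,|\,c_{(0)}d)=(ab|cd)-(bc|ad)+(ac|bd).
\end{equation}
If $a,b\in B(V)$ satisfy $ab=0$ and $(aa|bb)=0$, then $a_{(n)}b=0$ for $n\geq 0$.
The second condition follows from the first if $a$ is a Virasoro vector.
\end{lem}

\pf
The commutator formula gives $[a_{(2)},c_{(0)}]=[a_{(1)},c_{(1)}]+(ac)_{(1)}$.
Since $a_{(2)}d\in V_1=0$, the left hand side of \eqref{eq:gram} equals $(b\,|\,a(cd)-c(ad)+(ac)d)$, as required.
In particular $a_{(0)}b$ has squared norm $(aa|bb)$.
The remaining assertions follow from $2(a|b)=(ab|\omega)$ and $(a|bb)=(ab|b)$.
\qed
\medskip

Let $J=H_n(\D)$, $n\geq 3$, be a simple Euclidean Jordan algebra of Hermitian matrices.
Here $\D$ is the real, complex or quaternion algebra, or the octonion algebra with $n=3$.
We normalize the product to be $XY+YX$, and equip $J$ with the form $\kappa\,\mathrm{Re\,tr}(XY)$, where $\kappa>0$.
Put $e_i=E_{ii}$, $a[ij]=aE_{ij}+\bar aE_{ji}$ and $J_{ij}=\{a[ij]\mid a\in\D\}$.
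For distinct $i,j,l$ we have
\begin{equation}\label{eq:peirce}
 e_i\,a[ij]=a[ij],\qquad a[ij]\,a[ij]=2|a|^2(e_i+e_j),\qquad a[ij]\,b[jl]=(ab)[il].
\end{equation}
In particular the spaces $J_{ij}$ generate $J$.

Suppose that $J$ is embedded in $B(V)$.
By Lemma \ref{lem:gram}, the $e_i$ are Virasoro vectors with mutually commuting vertex operators.
Put $\pa_i=L^{e_i}(-1)$, which is a derivation of $V$, and let $C_{ij}$ be the span of the vectors $\pa_i^p\pa_j^qx$ with $x\in J_{ij}$ and $p,q\geq 0$.
An operator $(\pa_i^p\pa_j^qx)_{(m)}$ will be called a \emph{mode of type $ij$}.

\begin{df}
Fix $J$ and $\kappa$.
As in \cite{JLY1}, a formula is called \emph{universal} if it holds, with the same coefficients, for every embedding of $J$ in the real Griess algebra of a unitary VOA of OZ-type.
\end{df}

Let $x\in J_{ij}$.
The products of $x$ with $\omega-e_i-e_j$ and with $e_l$, $l\neq i,j$, are zero.
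Hence Lemma \ref{lem:gram} shows that on $C_{ij}$
\begin{equation}\label{eq:der}
 \pa_l=0,\qquad L(-1)=\pa_i+\pa_j,\qquad L(1)=L^{e_i}(1)+L^{e_j}(1).
\end{equation}
Moreover $x$ is a highest weight vector of weight one for both $e_i$ and $e_j$.
So the action of $L(\pm1)$ on $C_{ij}$ and the bilinear form on $\sum C_{ij}$ are given by universal formulas.

\begin{lem}\label{lem:null}
Let $i,j,l$ be distinct, $x\in J_{ij}$ and $y\in J_{jl}$.
Then $x_{(0)}y=\pa_i(xy)$.
\end{lem}

\pf
Let $x=a[ij]$, $y=b[jl]$ and $w=xy$.
By \eqref{eq:peirce}, $(xx|yy)=4\kappa|a|^2|b|^2=2(w|w)$.
By \eqref{eq:gram}, each of the three numbers
\[
 (x_{(0)}y\,|\,x_{(0)}y),\qquad (x_{(0)}y\,|\,\pa_iw),\qquad (\pa_iw\,|\,\pa_iw)
\]
is equal to $2(w|w)$.
Thus the real vector $x_{(0)}y-\pa_iw$ has norm zero.
\qed

\begin{lem}\label{lem:comm}
$(1)$ The commutator of a mode of type $ij$ and a mode of type $jl$, $l\neq i$, is a universal linear combination of modes of type $il$.
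Modes whose types are disjoint commute.
\\
$(2)$ If $A_1,A_2$ are modes of the same type and $A$ is any mode, then $[[A_1,A_2],A]$ is a universal linear combination of modes.
\end{lem}

\pf
(1) Let $u\in C_{ij}$ and $v\in C_{jl}$.
Since $\pa_iv=0$ and $\pa_lu=0$, we have
\begin{equation}\label{eq:pull}
 (\pa_iu)_{(m)}v=\pa_i(u_{(m)}v),\qquad u_{(m)}(\pa_lv)=\pa_l(u_{(m)}v).
\end{equation}
By \eqref{eq:der}, $\pa_ju=(L(-1)-\pa_i)u$ and $\pa_jv=(L(-1)-\pa_l)v$.
Together with the translation rules for $L(-1)$, these identities reduce all $u_{(m)}v$ with $m\geq 0$ to the case $u\in J_{ij}$, $v\in J_{jl}$.
In that case $u_{(0)}v=\pa_i(uv)$, $u_{(1)}v=uv$ and $u_{(m)}v=0$ for $m\geq 2$.
So $u_{(m)}v$ is a universal element of $C_{il}$, and the commutator formula gives the first claim.
For disjoint types, the generators commute by Lemma \ref{lem:gram}.

(2) Let $A_1,A_2$ be of type $ij$.
If $A$ has a different type, the claim follows from (1) and the Jacobi identity.
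Suppose $A$ is a mode of $u=\pa_i^p\pa_j^q(a[ij])$, and choose $l\neq i,j$.
By \eqref{eq:pull}, $u=u'_{(1)}u''$ with $u'=\pa_i^p(a[il])$ and $u''=\pa_j^q(1[lj])$.
Hence
\[
 u_{(m)}=[u'_{(1)},u''_{(m)}]-[u'_{(0)},u''_{(m+1)}].
\]
We apply the derivation $\mathrm{ad}[A_1,A_2]$ to this expression and use the preceding case and (1).
\qed

\begin{prop}\label{prop:vev}
For any modes $A_1,\dots,A_r$, the number $(\vac|A_1\cdots A_r\vac)$ is universal.
\end{prop}

\pf
We use induction on $r$.
For $r\leq 2$ this follows from the universality of $L(\pm1)$ and of the form on $\sum C_{ij}$.
Let $r\geq 3$.
If $A_r$ does not raise the weight, then $A_r\vac=0$.
Otherwise we move $A_r$ to the left, where it contributes zero, and obtain a sum of words each containing one commutator $Z=[A_p,A_r]$.
If $A_p$ and $A_r$ have different types, Lemma \ref{lem:comm} (1) replaces such a word by words of length $r-1$.
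Suppose they have the same type.
If $Z$ raises the weight, we move it to the left, where it contributes zero.
If not, we move it to the right, where $Z\vac=(\vac|Z\vac)\vac$ and the scalar is universal by the case $r=2$.
By Lemma \ref{lem:comm} (2), we are left with a universal combination of words of length $r-2$.
\qed

\begin{thm}\label{thm:jordan}
Let $V$ and $V'$ be unitary VOAs of OZ-type, and let $J$ be embedded in both $B(V)$ and $B(V')$.
Then the identity map of $J$ extends to an isomorphism between the subalgebras generated by $J$ in $V$ and in $V'$.
\end{thm}

\pf
Each subalgebra is spanned by the words $A_1\cdots A_r\vac$.
The adjoint of a mode of $u$ is a universal combination of modes of the vectors $L(1)^pu$.
Hence the two Gram matrices of the words coincide by Proposition \ref{prop:vev}.
Both subalgebras are spanned by real vectors, so the forms on them are non-degenerate.
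Therefore the words satisfy the same linear relations in $V$ and in $V'$.
The resulting linear isomorphism commutes with the modes of the generators, and so it is an isomorphism of vertex algebras.
\qed

\begin{prop}\label{prop:albert}
The Albert algebra is not a subalgebra of the real Griess algebra of any unitary VOA of OZ-type.
\end{prop}

\pf
We show that $\D$ is associative whenever $H_3(\D)\subset B(V)$.
Let $c\in\D$ be imaginary, and put $x=1[12]$ and $x'=c[12]$.
Consider the derivation $\delta=[x_{(0)},x'_{(0)}]$ of $V$ and the operator $P=[x_{(1)},x'_{(1)}]$.
For $y\in J_{32}$, Lemma \ref{lem:null} and \eqref{eq:der} give
\[
 x_{(0)}x'_{(0)}y=x_{(0)}(L(-1)-\pa_3)(x'y)=(L(-1)-\pa_3)\pa_2(x(x'y))=\pa_2^2(x(x'y)).
\]
So $\delta y=\pa_2^2Py$, and likewise $\delta y'=\pa_1^2Py'$ for $y'\in J_{13}$.
By \eqref{eq:pull},
\[
 \delta(y'y)=\pa_1^2((Py')y)+\pa_2^2(y'(Py)).
\]
The two terms have $L^{e_2}(0)$-weights 1 and 3, and $\pa_2^2$ is injective on $J_{12}$.
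Hence $y'(Py)$ depends only on $y'y$.
For $y'=a[13]$ and $y=b[32]$ we have $Py=-2(bc)[32]$.
Thus $a(bc)$ depends only on $ab$, and comparing the pairs $(a,b)$ and $(ab,1)$ gives $a(bc)=(ab)c$.
\qed

\section{Uniqueness of $V_N^+$}

Let $N$ be a positive definite even lattice of rank at least three which has no roots and is generated by the set $N(4)$ of its vectors of norm 4.
Put $\h=\R\otimes N$, and let $M(1)\subset V_N$ be the Heisenberg VOA.
We use a bilinear cocycle, so that $\theta(e^\lambda)=e^{-\lambda}$ defines a lift $\theta$ of $-1$.
The fixed point subalgebra $V_N^+$ is unitary \cite{DL}, rational and $C_2$-cofinite \cite{ABD,DJL}, and of OZ-type.
Its Griess algebra is spanned by
\[
 S=\mathrm{Span}_\R\{a(-1)b(-1)\vac\mid a,b\in\h\}\quad\mbox{and}\quad x_\alpha=e^\alpha+e^{-\alpha},\ \ \alpha\in N(4).
\]
The subalgebra $S$ is the Jordan algebra of real symmetric matrices, and
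\begin{equation}\label{eq:eigen}
 (a(-1)b(-1)\vac)\,x_\alpha=(a,\alpha)(b,\alpha)x_\alpha .
\end{equation}
For $\alpha\in N(4)$ we have $V_{\Z\alpha}^+\cong L(1/2,0)^{\otimes 2}$.
Its two Ising vectors $\omega^\pm(\alpha)$ span the same space as $\alpha(-1)^2\vac$ and $x_\alpha$ \cite{DMZ}.

We need the following facts on $H=M(1)^+$.
Its irreducible modules are $M(1)^\pm$, two twisted modules, and $M(1,\lambda)\cong M(1,-\lambda)$ for $\lambda\neq 0$, and there are no other isomorphisms among them \cite{DN}.
The fusion rules are at most one \cite{ADL}.
The only non-zero intertwining operators among $M(1)^\pm$ and the $M(1,\lambda)$ are multiples of restrictions of the standard operators
\[
 I:M(1,\lambda)\times M(1,\mu)\to M(1,\lambda+\mu),
\]
and these modules have no fusion into twisted modules (loc.~cit.).

\begin{lem}\label{lem:gen}
$H=\la S\ra$, and $V_N^+$ is generated by its Griess algebra.
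If $N(4)$ is not a union of two non-empty orthogonal subsets, then $V_N^+$ is generated by the Ising vectors $\omega^\pm(\alpha)$, $\alpha\in N(4)$.
\end{lem}

\pf
Let $a,b\in\h$ be orthonormal.
Applying the $0$-th operators of $a(-1)^2\vac$ and $b(-1)^2\vac$ to $a(-1)b(-1)\vac$, we obtain all $a(-m)b(-n)\vac$.
The tensors $a\otimes b$ of this kind span the trace zero part of $\h\otimes\h$.
So $\la S\ra$ contains $a(-m)a(-n)\vac-b(-m)b(-n)\vac$, and the first operator of $a(-1)^2\vac$ separates the two terms.
Hence $\la S\ra$ contains all quadratic monomials, and these generate $H$.

As an $H$-module, $V_N^+$ is the sum of $H$ and one copy of $M(1,\lambda)$ for each pair $\pm\lambda$ of non-zero vectors of $N$.
The product of the summands for $\pm\lambda$ and $\pm\mu$ has a non-zero component in the summand for $\pm(\lambda+\mu)$.
Since the summands are irreducible and inequivalent, $H$ and the $x_\alpha$ generate $V_N^+$.

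For the last claim it suffices to generate $S$ from the vectors $\alpha(-1)^2\vac$.
Suppose that a subalgebra contains the symmetric square of a subspace $\h'$ and also $\beta(-1)^2\vac$, where $(a,\beta)\neq 0$ for some $a\in\h'$.
Multiplying $\beta(-1)^2\vac$ by $a(-1)^2\vac$ and by $a(-1)b(-1)\vac$, we obtain $b(-1)\beta(-1)\vac$ for every $b\in\h'$.
The claim follows by induction on $\dim\h'$.
\qed

\begin{thm}\label{thm:lattice}
Let $W$ be a unitary VOA of OZ-type such that $B(V_N^+)$ is embedded in $B(W)$, and let $E$ be the subalgebra of $W$ which it generates.
Then there is an isomorphism $V_N^+\to E$ which is the identity on $S$ and sends each $x_\alpha$ to $\pm x_\alpha$.
\end{thm}

\pf
By Theorem \ref{thm:jordan} and Lemma \ref{lem:gen}, $S$ generates a copy of $H$ in $E$.
By Lemma \ref{lem:gram}, the conformal vector of $H$ is also a conformal vector of $E$.
By unitarity, $E$ is a direct sum of irreducible $H$-modules.
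One summand is $H$, and the others have top weight at least two.
Since $x_\alpha$ is orthogonal to $H$, its components are top level vectors, and they satisfy \eqref{eq:eigen}.
On the top level of $M(1)^-$ and of one twisted module, $S$ has no common eigenvector.
On the top level of the other twisted module, $a(-1)b(-1)\vac$ acts by $(a,b)/8$.
Hence all components of $x_\alpha$ lie in copies of $M(1,\alpha)$.
The fusion rules and $E_1=0$ now give
\[
 E\cong H\oplus\bigoplus_{\pm\lambda\in N\setminus\{0\}}M(1,\lambda)\otimes K_\lambda
\]
with multiplicity spaces $K_\lambda=K_{-\lambda}$.
Put $K_0=\C$ and $\tilde E=\bigoplus_{\lambda\in N}M(1,\lambda)\otimes K_\lambda$, and identify $E$ with the fixed points of $\theta\otimes 1$ in $\tilde E$.
By the description of the intertwining operators, there are bilinear maps $K_\lambda\times K_\mu\to K_{\lambda+\mu}$ such that the vertex operator map of $E$ is the restriction of the tensor product of $I$ with these maps.
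They are invariant under $(\lambda,\mu)\mapsto(-\lambda,-\mu)$, and $K_0$ acts by scalars.
Thus $K=\bigoplus_{\lambda\in N} K_\lambda$ is a graded algebra with identity.

We claim that
\begin{equation}\label{eq:twist}
 \xi(\eta\zeta)=(-1)^{(\lambda,\mu)}\eta(\xi\zeta)\qquad(\xi\in K_\lambda,\ \eta\in K_\mu,\ \zeta\in K_\nu).
\end{equation}
We may assume $\lambda,\mu\neq 0$.
For $p,q\in\{\pm1\}$, let $\gamma_{pq}$ be the difference of the two sides of \eqref{eq:twist} when $\xi$ is regarded as an element of $K_{p\lambda}$ and $\eta$ as an element of $K_{q\mu}$.
If $\nu=0$, we use only $q=1$, since the cases $(p,q)$ and $(-p,-q)$ coincide.
Take $a\in\h$ and $j\geq 0$, and consider the $\theta$-symmetrizations in $E$ of
\[
 a(-1)^je^\lambda\otimes\xi,\qquad e^\mu\otimes\eta,\qquad e^\nu\otimes\zeta .
\]
We apply the locality of the first two to the third, and project to the top levels of the $H$-submodules.
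This gives the identity of vector valued rational functions
\[
 \sum_{p,q}(z_1-z_2)^{pq(\lambda,\mu)}z_1^{p(\lambda,\nu)}z_2^{q(\mu,\nu)}
 \left(\frac{pq(a,\mu)}{z_1-z_2}+\frac{p(a,\nu)}{z_1}\right)^{j}c_{pq}\,\gamma_{pq}=0,
\]
where $c_{pq}=2$ if $p\lambda+q\mu+\nu=0$ and $c_{pq}=1$ otherwise.
For generic $a$, the functions in the large parentheses are pairwise distinct.
Since $j$ is arbitrary, the Vandermonde determinant shows that every $\gamma_{pq}$ is zero.
This proves \eqref{eq:twist}.

Taking $\zeta=1$ gives $\xi\eta=(-1)^{(\lambda,\mu)}\eta\xi$, and then \eqref{eq:twist} says that $K$ is associative.
Since $(x_\alpha|x_\alpha)\neq 0$, the space $K_\alpha$ contains an invertible element for $\alpha\in N(4)$.
As $N(4)$ generates $N$, every $K_\lambda$ is spanned by an invertible element.
So $K$ is the twisted group algebra of $N$ with commutator $(-1)^{(\lambda,\mu)}$.
Therefore $\tilde E\cong V_N$, and $\theta\otimes1$ is a lift of $-1$.
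All such lifts are conjugate under $\mathrm{Hom}(N,\C^\times)$, so there is an $H$-linear isomorphism $V_N^+\to E$.
It sends $x_\alpha$ to a multiple of $x_\alpha$, and the multiple is $\pm1$ because the forms are preserved.
\qed

\begin{rem}
The signs cannot be omitted.
Let $N$ be generated by $\alpha_1,\dots,\alpha_5$ of norm 4 with $(\alpha_i,\alpha_j)=-1$ for $i\neq j$.
Then $\sum\alpha_i=0$ and $N(4)=\{\pm\alpha_i\}$.
Changing the sign of $x_{\alpha_1}$ alone defines an automorphism of the Griess algebra.
It does not extend to $V_N^+$, because the correlation function of $x_{\alpha_1},\dots,x_{\alpha_5}$ is a non-zero multiple of $\prod_{i<j}(z_i-z_j)^{-1}$.
\end{rem}

\section{Two VOAs associated with a cubic graph}

Let $X$ be a simple 3-edge-connected cubic graph with vertex set $\Omega=\{1,\dots,k\}$, where $k\geq 6$.
Note that $k$ is even.
The complete bipartite graph $K_{3,3}$ is an example.
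This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
There are VOAs $W^+$ and $W^-$ of central charge $27k/10-1$ with the following properties.
\\
$(1)$ They are unitary, rational, $C_2$-cofinite, of OZ-type, and generated by Ising vectors.
\\
$(2)$ $B(W^+)\cong B(W^-)$.
\\
$(3)$ $\dim W^+_{3k/2}=\dim W^-_{3k/2}+1$. In particular, $W^+\not\cong W^-$.
\\
$(4)$ If $W$ is a unitary VOA of OZ-type generated by $W_2$ and $B(W)\cong B(W^+)$, then $W$ is isomorphic to $W^+$ or $W^-$.

Moreover, given $D\geq 2$, the graph $X$ can be chosen so that there is a graded linear isomorphism $W^+_{\leq D}\to W^-_{\leq D}$ which preserves $\vac$, $\omega$ and all products $u_{(r)}v$ with $u$, $v$ and $u_{(r)}v$ homogeneous of weight at most $D$.
\end{thm}

Let $Z$ be the quotient of $\Z^\Omega$ by the constant functions, with the norm
\[
 Q(n)=\sum_{\{i,j\}\ \mathrm{an\ edge}}(n_i-n_j)^2 .
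\]
It is a positive definite integral lattice of rank $k-1$.
The classes $z_j$ of the coordinate vectors have norm 3 and sum zero, and $(z_i,z_j)=-1$ for adjacent $i$ and $j$.
Let $\Lambda=Z\oplus\Z^\Omega$, where the second summand has an orthonormal basis $t_1,\dots,t_k$.
We write the elements of $\Lambda$ as pairs $(n,m)$.

Let $T=T_0\oplus T_1=L(7/10,0)\oplus L(7/10,3/2)$ be the simple $N=1$ Virasoro vertex operator superalgebra of central charge $7/10$.
The superalgebra
\[
 A=V_\Lambda\otimes T^{\otimes k}
\]
is unitary \cite{AL}.
Let $u_j$, $G_j$ and $\kappa_j$ be the conformal vector, a non-zero vector of weight $3/2$, and the parity automorphism of the $j$-th factor $T$.
Then $A$ is graded by $\Lambda\times\{0,1\}^\Omega$, where the second factor is regarded as the group $\Z_2^\Omega$.
The component $A_{n,m,g}$ has top weight
\begin{equation}\label{eq:wt}
 \frac12\Bigl(Q(n)+\sum_j m_j^2+3\sum_j g_j\Bigr).
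\end{equation}
Set
\[
 \Gamma=\{(n,m,g)\mid n_j+m_j+g_j\bmod 2\ \mbox{is independent of}\ j\},\qquad
 U=\bigoplus_{(n,m,g)\in\Gamma}A_{n,m,g}.
\]
Since $X$ is cubic, $Q(n)\equiv\sum_j n_j\pmod 2$.
As $k$ is even, \eqref{eq:wt} is an integer on $\Gamma$, and so $U$ is a VOA.
The part of $\Gamma$ with $g=0$ is the even lattice
\[
 N=\mathrm{Span}_\Z\{z_j+t_j,\ z_j-t_j\mid j\in\Omega\}.
\]
It contains $t_1+\cdots+t_k$, and this relation is the source of the non-uniqueness.

Let $\theta$ be the lift of $-1$ to $V_\Lambda$ as in Section 3, acting trivially on $T^{\otimes k}$.
For $F\subset\Omega$ we put
\[
 \theta_F=\theta\prod_{j\in F}\kappa_j,\qquad W^F=U^{\theta_F},\qquad W^+=W^\emptyset,\qquad W^-=W^{\{1\}} .
\]

\begin{lem}\label{lem:short}
The non-zero elements of $\Gamma$ for which \eqref{eq:wt} is at most two are
\[
 \pm z_j\pm t_j\ \mbox{and}\ \pm2t_j\ \mbox{with}\ g=0,\qquad \pm t_j\ \mbox{with}\ g\ \mbox{supported on}\ \{j\}.
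\]
For each of them \eqref{eq:wt} is equal to two.
\end{lem}

\pf
Suppose first that $n$ is constant, say $n=0$.
If all $m_j+g_j$ are odd, then \eqref{eq:wt} is at least $k/2>2$.
If they are all even, we obtain $\pm2t_j$ and $\pm t_j$.
Suppose next that $n$ is not constant.
Every cut of $X$ has at least three edges, so $Q(n)\geq 3(\max n-\min n)$.
Hence $n$ takes exactly two consecutive values, $g=0$ and $\sum m_j^2\leq 1$.
The parity condition forces $m=\pm t_j$ for some $j$, and then $n=\pm z_j$.
\qed
\medskip

Thus $N$ has no roots, and it satisfies the hypotheses of Lemma \ref{lem:gen}, including the last one.
Put $R=V_N^+\otimes T_0^{\otimes k}$.
Let $\psi_j=e^{t_j}+e^{-t_j}$ if $j\notin F$ and $\psi_j=e^{t_j}-e^{-t_j}$ if $j\in F$.
By Lemma \ref{lem:short}, $W^F$ is of OZ-type and
\begin{equation}\label{eq:griess}
 W^F_2=(V_N^+)_2\oplus\bigoplus_{j\in\Omega}(\C u_j\oplus\C y_j),\qquad y_j=\psi_j\otimes G_j .
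\end{equation}

We recall from \cite{AD,ADL} that the irreducible $V_N^+$-modules are the twisted ones, the $V_{N+\lambda}$ with $\lambda\in N^*$ and $2\lambda\notin N$, and the $V_{N+\lambda}^\pm$ with $\lambda\in N^*$ and $2\lambda\in N$.
The modules $V_{N+\lambda}^\pm$ are simple currents.
In particular, this applies to the $\theta$-eigenspaces $V_{N+t_j}^\pm$, whose fusion squares are $V_N^+$.

\begin{prop}\label{prop:ising}
$W^F$ is unitary, rational, $C_2$-cofinite and generated by Ising vectors.
\end{prop}

\pf
$W^F$ is the fixed point subalgebra of the even part of $A$ under a finite group of unitary automorphisms, so it is unitary \cite{DL}.
The $\kappa_j$ act on $W^F$ with fixed point subalgebra $R$.
Their eigenspaces are irreducible $R$-modules indexed by $g$, and they are simple currents.
Hence $W^F$ is rational and $C_2$-cofinite \cite{Y}.
It is generated by $R$ and the $y_j$, since products of non-zero eigenspaces are non-zero.

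The vector $\psi_j$ has weight $1/2$ and non-zero norm, so it generates a free fermion.
The even part of the tensor product of this fermion with the $j$-th factor $T$ is a simple subalgebra
\[
 L(1/2,0)\otimes L(7/10,0)\oplus L(1/2,1/2)\otimes L(7/10,3/2)
\]
of $W^F$ which contains $u_j$ and $y_j$.
By the uniqueness of simple current extensions, it is the VOA generated by two Ising vectors with inner product $2^{-5}$ (cf.~\cite[Section 3]{JLY1}).
By Lemma \ref{lem:gen}, $V_N^+$ is also generated by Ising vectors.
\qed

\begin{lem}\label{lem:parity}
$W^F\cong W^+$ if $|F|$ is even, and $W^F\cong W^-$ if $|F|$ is odd.
Moreover, $\dim W^+_{3k/2}=\dim W^-_{3k/2}+1$.
\end{lem}

\pf
For $i\neq j$, multiplication by $\sqrt{-1}^{\,n_i-n_j+m_i-m_j}$ on $A_{n,m,g}$ is a well-defined automorphism $\rho$ of $U$.
On $\Gamma$ the exponent is congruent to $g_i+g_j$ modulo 2.
Hence $\rho\theta\rho^{-1}=\kappa_i\kappa_j\theta$ on $U$, which proves the first claim.

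The difference of the graded dimensions of $W^+$ and $W^-$ is the graded trace of $\frac12\theta(1-\kappa_1)$ on $U$.
Only the components with $(n,m)=0$ in $\Lambda$ and $g_1=1$ contribute.
The only such element of $\Gamma$ has $g_j=1$ for all $j$, and its component is $M(1)\otimes T_1^{\otimes k}$.
The top level of this component is spanned by $G_1\otimes\cdots\otimes G_k$, which has weight $3k/2$ and is fixed by $\theta$.
\qed
\medskip

We would like to repeat the construction of $\rho$ with the single vertex 1.
This is impossible on all of $U$, because $n_1$ is defined only modulo constants, but it is possible in low weights.

\begin{df}
We say that $X$ is \emph{$D$-local} if, for every $(n,m,g)\in\Gamma$ with \eqref{eq:wt} at most $D$, the function $n$ has a representative such that $n_j=m_j=g_j=0$ for more than $2k/3$ vertices $j$.
This representative is unique, and we call it \emph{normalized}.
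\end{df}

\begin{lem}\label{lem:local}
Every $X$ is $2$-local.
For every $D$ there is a $D$-local $X$.
\end{lem}

\pf
The first claim follows from Lemma \ref{lem:short}.
For the second, there are a constant $\epsilon>0$ and 3-edge-connected cubic graphs with arbitrarily large $k$ in which every set $P$ of at most $k/2$ vertices has at least $\epsilon|P|$ boundary edges.
Indeed, almost all cubic graphs have these properties \cite{Bo,Wo}.
Suppose that \eqref{eq:wt} is at most $D$.
Then at most $2D$ edges join different level sets of $n$.
If $\epsilon k>4D$, some level set has more than $k/2$ vertices, and its complement has at most $2D/\epsilon$ vertices.
We subtract a constant so that $n=0$ on this level set.
There are at most $2D$ vertices with $m_j\neq0$ or $g_j\neq 0$.
So it suffices to take $k>6D+6D/\epsilon$.
\qed

\begin{prop}\label{prop:trunc}
Let $X$ be $D$-local, where $D\geq 2$.
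Then there is a graded linear isomorphism $f:W^+_{\leq D}\to W^-_{\leq D}$ which preserves $\vac$, $\omega$, the bilinear forms, the real forms, and all products $u_{(r)}v$ with $u$, $v$ and $u_{(r)}v$ homogeneous of weight at most $D$.
\end{prop}

\pf
Define $f$ on $U_{\leq D}$ as multiplication by $\sqrt{-1}^{\,n_1+m_1}$ on $A_{n,m,g}$, where $n$ is normalized.
Suppose that two elements of $\Gamma$ and their sum all occur in $U_{\leq D}$, and let $n$, $n'$ and $n''$ be their normalized representatives.
The function $n+n'-n''$ is constant.
It vanishes somewhere, since three sets of more than $2k/3$ vertices have a common element.
Thus $n''=n+n'$, and $f$ preserves the products in question.
It clearly preserves $\vac$, $\omega$, the bilinear form and the Hermitian form of $U$, and therefore also the real form.

For a normalized representative, $n_j+m_j+g_j$ is zero at some vertex, and hence even at every vertex.
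In particular $n_1+m_1\equiv g_1\pmod2$.
Since $\theta$ changes the signs of $n$ and $m$, we obtain $f\theta f^{-1}=\kappa_1\theta$ on $U_{\leq D}$.
So $f$ maps $W^+_{\leq D}$ onto $W^-_{\leq D}$.
\qed
\medskip

We now complete the proof of Theorem \ref{thm:main}.
The central charge is $(2k-1)+7k/10$.
Assertions (1) and (3) are Proposition \ref{prop:ising} and Lemma \ref{lem:parity}.
Assertion (2) and the final statement follow from Lemma \ref{lem:local} and Proposition \ref{prop:trunc}.

Let $W$ be as in (4), and identify its Griess algebra with \eqref{eq:griess} for $F=\emptyset$.
By Theorem \ref{thm:lattice}, $W$ contains $V_N^+$.
By unitarity, each $u_j$ generates $L(7/10,0)$.
By Lemma \ref{lem:gram}, these subalgebras commute with each other and with $V_N^+$.
Thus $W$ contains $R$, and the two have the same conformal vector since their Griess algebras have the same identity element.
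As $R$ is rational, $W$ is a direct sum of irreducible $R$-modules.

The vector $y_j$ is orthogonal to $R$, so its components are top level vectors.
Their eigenvalues under the Griess algebra of $R$ are read off from \eqref{eq:griess}.
The eigenvalue is $3/2$ for $u_j$, zero for the other $u_i$, and $(a,t_j)(b,t_j)$ for $a(-1)b(-1)\vac$.
As in the proof of Theorem \ref{thm:lattice}, the $V_N^+$-factor of each component must contain $M(1,t_j)$, and so it is $V_{N+t_j}^+$ or $V_{N+t_j}^-$.
The vector $x_{2t_j}$ acts on the top levels of these two modules by opposite non-zero scalars.
Since $y_j$ is an eigenvector of $x_{2t_j}$, all its components have the same sign $\varepsilon_j$.

Let $Y_j$ be the $R$-module whose $V_N^+$-factor is $V_{N+t_j}^{\varepsilon_j}$, whose $j$-th Virasoro factor is $T_1$, and whose other factors are $T_0$.
It is a simple current of order two.
Since $W$ is generated by $R$ and the $y_j$, its irreducible summands are fusion products of the $Y_j$, and each such product occurs.
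By the fusion rules, the operators $(-1)^{2L^{u_j}(0)}$ are automorphisms of $W$.
Their fixed point subalgebra is a sum of copies of $R$, and so it is $R$.
Hence their eigenspaces are irreducible, and each fusion product occurs exactly once.
Therefore $W$ and $W^F$, where $F=\{j\mid\varepsilon_j=-\}$, are simple current extensions of $R$ with the same underlying module.
They are isomorphic, and Lemma \ref{lem:parity} proves (4).
\qed

\begin{rem}
By Theorem \ref{thm:main} and the proof of Lemma \ref{lem:parity}, the VOAs $(W^+)^{\otimes a}\otimes(W^-)^{\otimes(s-a)}$, $0\leq a\leq s$, have isomorphic Griess algebras and pairwise different dimensions in weight $3k/2$.
So there is no bound on the number of unitary VOAs generated by Ising vectors which share a Griess algebra.
\end{rem}

\begin{rem}
For adjacent vertices $i$ and $j$, the Ising vectors $\omega^+(z_i+t_i)$ and $\omega^+(z_j+t_j)$ have inner product $2^{-7}$.
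Hence they are not of $\sigma$-type, and this is the only hypothesis of the uniqueness theorem of \cite{JLY1} which fails for $W^\pm$.
The universal expressions survive for short words.
By Lemma \ref{lem:short}, fewer than $k$ elements of $\Gamma$ occurring in weight two have normalized representatives with a common zero.
The proof of Proposition \ref{prop:trunc} then shows that all correlation functions of fewer than $k$ vectors of weight two are the same in $W^+$ and $W^-$.
\end{rem}

\end{document}
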